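\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dz}{\,dxdt}

\begin{document}
\title[Second order regularity for orthotropic equations]{Sharp second order regularity for orthotropic equations with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider locally bounded weak solutions of $u_t=\sum_{i=1}^n(|u_{x_i}|^{p_i-2}u_{x_i})_{x_i}$, where $1<p_1\le\dots\le p_n<\infty$ and $n\ge2$. We prove that $D^2u\in L^2_\loc$ for all solutions if and only if $p_n<3$ and $p_n\le 2p_1$. Likewise, $D(|u_{x_i}|^{\frac{p_i-2}{2}}u_{x_i})\in L^2_\loc$ for all solutions and all $i$ if and only if $\frac1{p_1}-\frac1{p_n}\le\frac12$. The same conditions are necessary and sufficient for the elliptic equation. If $p_n>2\min\{p_1,2\}$, the gradient of a Lipschitz solution need not even have bounded variation.
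\end{abstract}

\maketitle

\section{Introduction}
First derivatives of solutions to the orthotropic equation
\begin{equation}\label{eq:main}
u_t=\sum_{i=1}^n\big(|u_{x_i}|^{p_i-2}u_{x_i}\big)_{x_i}
\end{equation}
have received much attention, particularly in the stationary case. It has remained unclear, however, for which exponents the solutions have second derivatives in $L^2$. We always assume $n\geq2$ and $1<p_1\le\dots\le p_n<\infty$. Unlike the $p$-Laplace equation, \eqref{eq:main} degenerates or becomes singular as soon as a single partial derivative vanishes. The known Sobolev regularity for bounded stationary solutions is
\begin{equation}\label{eq:natural}
D\big(|u_{x_i}|^{\frac{p_i-2}{2}}u_{x_i}\big)\in L^2_\loc,\qquad i=1,\dots,n.
\end{equation}
For $p_1\geq2$ it is due to Bousquet and Brasco \cite{BB20}, after work of Brasco, Leone, Pisante and Verde \cite{BLPV}. For $p_n\le2$ it is due to Bousquet, Brasco and Leone \cite{BBL}, and in that range it combines with their Lipschitz estimate to give $D^2u\in L^2_\loc$. Neither \cite{BB20} nor \cite{BBL} restricts the distance between the exponents. To our knowledge, it was not known when $D^2u\in L^2_\loc$ if $p_n>2$, even for equal exponents, nor whether \eqref{eq:natural} holds throughout the mixed range $p_1<2<p_n$.

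We answer both questions. By Theorem \ref{thm:hessian}, all locally bounded weak solutions of \eqref{eq:main} satisfy $D^2u\in L^2_\loc$ if and only if
\[
p_n<3\qquad\text{and}\qquad p_n\le 2p_1 .
\]
By Theorem \ref{thm:powers}, they all satisfy \eqref{eq:natural} if and only if
\[
\frac1{p_1}-\frac1{p_n}\le\frac12 .
\]
The last condition is automatic in the ranges of \cite{BB20} and \cite{BBL}, but in the mixed range it is a true restriction. For equal exponents $p_i=p$, we show that $D(|u_{x_i}|^{\beta-1}u_{x_i})\in L^2_\loc$ for all solutions precisely when $\beta>\frac12\max\{1,p-1\}$. This improves the value $\beta=\frac p2$ in \eqref{eq:natural} for every $p$. All the counterexamples are stationary, Lipschitz continuous and depend on two variables. Thus the restrictions on the gap between the exponents do not depend on $n$. They are caused by small gradients, in contrast to those arising from the unbounded minimizers of Giaquinta \cite{G} and Marcellini \cite{M}.

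The proof starts by testing the equation for $u_{x_k}$ with $|u_{x_k}|^su_{x_k}\phi^2$, where $s>-1$ may be negative. Singular weights of this kind were used for the $p$-Laplacian by Damascelli and Sciunzi \cite{DS}. Feng, Parviainen and Sarsa \cite{FPS} used the weight $|Du|^s$ in the parabolic case, where the time derivative integrates exactly, and showed that $s>-1$ is the sharp range. We let the power depend on the direction and exploit the symmetry of the Hessian: for any positive numbers $a_1,\dots,a_n$,
\begin{equation}\label{eq:algebraic}
\sum_{i,k=1}^n\frac{a_i}{a_k}\,u_{x_ix_k}^2
=\frac12\sum_{i,k=1}^n\Big(\frac{a_i}{a_k}+\frac{a_k}{a_i}\Big)u_{x_ix_k}^2\ \geq\ |D^2u|^2 .
\end{equation}
With $a_i=|u_{x_i}|^{p_i-2}$, this removes the degeneracy altogether. The main difficulty lies in the cutoff terms in which a singular direction meets a degenerate one. We handle them by truncating the flux in the first direction at a height that depends on the derivative in the second.

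We close with some related results. Gradient bounds are proved in \cite{BBLV18,BB20,BBL} in the elliptic case and in \cite{BBLV23} in the parabolic case. For $p_1\geq2$, H\"older continuity of the gradient of stationary solutions was recently obtained in \cite{GLWZ,LOS}, and Katgi \cite{K} found the optimal exponent in the plane when $p_1=p_2>2$. Global second order estimates for the Cauchy--Dirichlet problem, under restrictions on the exponents, are given in \cite{ArS}. For the usual $p$-Laplacian, $D^2u\in L^2_\loc$ holds for $p<3+\frac2{n-2}$ in the elliptic case \cite{MW} and for $p<3$ in the parabolic case \cite{DPZZ}.

\section{Preliminaries and main results}

Let $\Om\subset\R^n$ be open, $T>0$ and $\Om_T=\Om\times(0,T)$. We write $B_r$ for a ball of radius $r$ in $\R^n$ and $Q_r=B_r\times(t_0-r^2,t_0+r^2)$. Cylinders appearing together are concentric, and $B_1$ is centered at the origin. The symbols $Du$ and $D^2u$ refer to the space variables, and $|D^2u|^2=\sum_{i,k}u_{x_ix_k}^2$. We set $\bp=(p_1,\dots,p_n)$, $p'=\frac p{p-1}$ and $a_+=\max\{a,0\}$. For $\beta>0$ let
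\[
V_\beta(z):=|z|^{\beta-1}z\quad\text{for }z\in\R\setminus\{0\},\qquad V_\beta(0):=0 .
\]

\begin{definition}
A \emph{solution} of \eqref{eq:main} is a function $u\in L^\infty_\loc(\Om_T)$ such that $u_{x_i}\in L^{p_i}_\loc(\Om_T)$ for all $i$ and
\[
\int_{\Om_T}\Big(\sum_{i=1}^nV_{p_i-1}(u_{x_i})\phi_{x_i}-u\phi_t\Big)\dz=0\qquad\text{for all }\phi\in C_0^\infty(\Om_T).
\]
It is \emph{stationary} if it does not depend on $t$.
\end{definition}

The stationary solutions are exactly the locally bounded local minimizers of $\sum_i\frac1{p_i}\int|u_{x_i}|^{p_i}dx$. Local boundedness of minimizers is automatic for equal exponents, but not in general \cite{G,M}.

\subsection{Main results}

\begin{theorem}\label{thm:hessian}
Suppose that
\begin{equation}\label{eq:condition}
p_n<3\qquad\text{and}\qquad p_n\le2p_1 .
\end{equation}
Then every solution $u$ of \eqref{eq:main} satisfies $D^2u\in L^2_\loc(\Om_T)$. For $Q_{2r}\Subset\Om_T$ we have
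\[
\int_{Q_r}|D^2u|^2\dz\le C\big(n,\bp,r,\|u\|_{L^\infty(Q_{2r})}\big).
\]
If \eqref{eq:condition} fails, there is a Lipschitz stationary solution in $B_1$ which is not in $W^{2,2}_\loc(B_1)$.
\end{theorem}

The next result covers nonlinear functions of the derivatives.

\begin{theorem}\label{thm:powers}
Let $u$ be a solution of \eqref{eq:main}, let $\beta>0$ and let $1\le k\le n$.
\begin{itemize}
\item[(a)] If $\beta>\frac{p_k-1}2$ and $\beta\geq\frac{p_k}{p_1}-1$, then $(V_\beta(u_{x_k}))_{x_k}\in L^2_\loc(\Om_T)$.
\item[(b)] If $\frac1{p_1}-\frac1{p_n}\le\frac12$, then $D(V_{p_i/2}(u_{x_i}))\in L^2_\loc(\Om_T)$ for all $i$.
\item[(c)] Let $p_1=\dots=p_n=p$. If $\beta>\frac12\max\{1,p-1\}$, then $D(V_\beta(u_{x_i}))\in L^2_\loc(\Om_T)$ for all $i$.
\end{itemize}
For $Q_{2r}\Subset\Om_T$, the norms in $L^2(Q_r)$ are bounded in terms of $n,\bp,\beta,r$ and $\|u\|_{L^\infty(Q_{2r})}$. In each case, if one of the assumed inequalities fails, then the conclusion fails for some Lipschitz stationary solution in $B_1$.
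\end{theorem}

The restrictions involving two different exponents are necessary because of the following construction.

\begin{theorem}\label{thm:example}
Let $p=\min\{p_1,2\}$, and let $k\geq2$ be an index with $p_k>p$. There is a Lipschitz stationary solution $u=u(x_1,x_k)$ of \eqref{eq:main} in $\{|x_1|<1\}$ with the following properties in every neighborhood of the origin.
\begin{itemize}
\item[(i)] $(V_\beta(u_{x_k}))_{x_k}\notin L^2$ whenever $0<\beta<\frac{p_k}p-1$.
\item[(ii)] If $p_k>2p$, the distribution $u_{x_kx_k}$ is not a finite measure.
\end{itemize}
\end{theorem}

\begin{remark}[Sharpness]\label{rem:sharp}
We deduce the negative statements in Theorems \ref{thm:hessian} and \ref{thm:powers}. For $j\neq k$ consider, as in \cite[Remark 1.1]{BB18} and \cite{LOS}, the function
\[
u(x)=\frac{|x_k|^{p_k'}}{p_k'}-\frac{|x_j|^{p_j'}}{p_j'}.
\]
It is a solution, since $V_{p_k-1}(u_{x_k})=x_k$ and $V_{p_j-1}(u_{x_j})=-x_j$. The function $V_\beta(u_{x_k})=V_{\beta/(p_k-1)}(x_k)$ belongs to $W^{1,2}_\loc$ only if $\beta>\frac{p_k-1}2$. If $0<\beta<\frac{p_k}{p_1}-1$, then $p_k>p_1$ and Theorem \ref{thm:example}(i) applies. Hence both conditions in (a) are necessary.

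For $k=n$ and $\beta=1$ these two conditions are \eqref{eq:condition}. For $k=n$ and $\beta=\frac{p_n}2$ the second one is the condition in (b). Finally, $u(x)=x_1x_2$ is a solution, and $V_\beta(u_{x_1})=V_\beta(x_2)$ belongs to $W^{1,2}_\loc$ only if $\beta>\frac12$. Together with the first example, this shows that (c) is sharp.
\end{remark}

\begin{remark}
Let all exponents equal $p$. Then $D^2u\in L^2_\loc$ for all solutions exactly when $p<3$, and for $p>4$ the gradient need not have bounded variation. By (c), the stress field $(V_{p-1}(u_{x_i}))_{i=1}^n$ always has spatial derivatives in $L^2_\loc$ exactly when $p>\frac32$; see \cite{GM} for this question for other convex integrands. For $p<\frac43$ the stress field need not have bounded variation. To see this, let $u$ be the planar example of Theorem \ref{thm:example} for the exponent $p'>4$. Its stream function $w$ (cf.\ \cite[Remark 1.2]{BB18}), defined by $Dw=(-V_{p'-1}(u_{x_2}),V_{p'-1}(u_{x_1}))$, is a Lipschitz solution for the exponent $p$, with stress field $(-u_{x_2},u_{x_1})$.

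Our results do not decide whether $D^2u\in L^1_\loc$ in the range $3\le p_n\le2\min\{p_1,2\}$.
\end{remark}

As for the $p$-Laplacian \cite{L}, second order estimates show that the equation holds almost everywhere. No restriction on the exponents is needed for this.

\begin{corollary}[Time derivative]
If $u$ is a solution of \eqref{eq:main}, then $u_t$ and each term $(|u_{x_k}|^{p_k-2}u_{x_k})_{x_k}$ belong to $L^2_\loc(\Om_T)$.
\end{corollary}
\begin{proof}
The value $\beta=p_k-1$ satisfies both conditions in Theorem \ref{thm:powers}(a). Thus each term is in $L^2_\loc(\Om_T)$, and their sum is the distribution $u_t$.
\end{proof}

\section{Idea of the proof}

This section explains where \eqref{eq:condition} comes from. The computation is formal and is not used later. We pretend that $u$ is smooth and that $0<|u_{x_i}|\le1$ for all $i$.

Differentiate \eqref{eq:main} in $x_k$ and test with $V_{s+1}(u_{x_k})\phi^2$, where $\phi\in C_0^\infty(\Om_T)$. This gives
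\begin{align*}
&(s+1)\sum_{i=1}^n(p_i-1)\int|u_{x_i}|^{p_i-2}|u_{x_k}|^su_{x_ix_k}^2\phi^2\dz\\
&\quad=\frac1{s+2}\int|u_{x_k}|^{s+2}(\phi^2)_t\dz-\sum_{i=1}^n\int\big(V_{p_i-1}(u_{x_i})\big)_{x_k}V_{s+1}(u_{x_k})(\phi^2)_{x_i}\dz .
\end{align*}
We choose $s=2-p_k$. The factor $s+1$ is positive exactly when $p_k<3$. After summing over $k$, the left hand side controls $\int|D^2u|^2\phi^2\dz$ by \eqref{eq:algebraic}.

There are two ways to treat the $i$th term of the last sum. If we apply Young's inequality directly, we are left with the integrand
\begin{equation}\label{eq:first-way}
|u_{x_i}|^{p_i-2}|u_{x_k}|^{4-p_k},
\end{equation}
which is bounded when $p_i\geq2$. If we first integrate by parts in $x_k$, as is customary for subquadratic problems (see \cite{BBL}), and then absorb $u_{x_kx_k}$, we are left with
\begin{equation}\label{eq:second-way}
|u_{x_i}|^{2(p_i-1)}|u_{x_k}|^{2(2-p_k)},
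\end{equation}
which is bounded when $p_k\le2$.

For $p_i<2<p_k$ neither way works alone. However, \eqref{eq:second-way} is bounded on the set where $|u_{x_i}|^{p_i-1}\le|u_{x_k}|^{p_k-2}$. On the complement, \eqref{eq:first-way} is at most
\[
|u_{x_k}|^{4-p_k-\frac{(p_k-2)(2-p_i)}{p_i-1}}=|u_{x_k}|^{\frac{2p_i-p_k}{p_i-1}},
\]
and this is bounded when $p_k\le2p_i$. We therefore truncate $V_{p_i-1}(u_{x_i})$ at the height $|u_{x_k}|^{p_k-2}$ and integrate by parts only in the truncated part.

The same threshold appears in the counterexample. For $p_1<p_k$ there are solutions of height comparable to $\lambda^{p_k/(p_k-p_1)}$ that are supported in the strip $|x_k|\le\lambda$. Their second differences in $x_k$ are of order $\lambda^{(2p_1-p_k)/(p_k-p_1)}$ relative to $\lambda^2$. We place infinitely many such strips side by side.

\section{Detailed proof}

We replace \eqref{eq:main} by uniformly parabolic equations, prove estimates that do not depend on the regularization, and pass to the limit. No Lipschitz bound is needed.

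For $0<\eps<1$ and $z\in\R$ let
\[
m(z):=\Big(\frac{z^2+\eps^2}{1+\eps^2z^2}\Big)^{1/2}.
\]
This function is smooth and even, and $\eps\le m\le1/\eps$. Direct computation gives
\begin{equation}\label{eq:m}
|z|\le m(z)\le1\ \text{ if }|z|\le1,\qquad 1\le m(z)\le|z|\ \text{ if }|z|\geq1,
\end{equation}
and
\begin{equation}\label{eq:m-prime}
0\le\frac{zm'(z)}{m(z)}=\frac{z^2}{z^2+\eps^2}-\frac{z^2}{z^2+\eps^{-2}}\le1 .
\end{equation}
For $s>-1$ define
\[
H_s(z):=\int_0^zm(y)^s\,dy,\qquad\text{and let}\qquad A_i:=(p_i-1)H_{p_i-2}.
\]
By \eqref{eq:m-prime}, $\theta m(z)\le m(\theta z)\le m(z)$ for $0<\theta\le1$. Therefore
\begin{equation}\label{eq:H}
|H_s(z)|\le C(s)|z|\,m(z)^s .
\end{equation}
Since $m(z)^s\le1+|z|^s$, dominated convergence shows that, as $\eps\to0$,
\begin{equation}\label{eq:H-limit}
H_s\to\frac{V_{s+1}}{s+1}\quad\text{and}\quad A_i\to V_{p_i-1}\quad\text{locally uniformly in }\R .
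\end{equation}
These functions are increasing homeomorphisms of $\R$, so their inverses also converge locally uniformly. The regularized equation is
\begin{equation}\label{eq:reg}
v_t=\sum_{i=1}^n\big(A_i(v_{x_i})\big)_{x_i}.
\end{equation}
Given a solution $v$ of \eqref{eq:reg}, we write $m_i:=m(v_{x_i})$. We call a number $s$ \emph{$k$-admissible} if
\begin{equation}\label{eq:admissible}
s>-1\qquad\text{and}\qquad s+2+p_k\geq\frac{2p_k}{p_1}.
\end{equation}

\begin{lemma}\label{lem:uniform}
Let $v$ be a smooth solution of \eqref{eq:reg} in an open set $U\subset\R^{n+1}$ with $|v|\le M$, and let $K\subset U$ be compact. For every $k$ and every $s>-1$,
\begin{equation}\label{eq:L4}
\int_K|H_s(v_{x_k})|^4\dz\le C .
\end{equation}
If $s$ is $k$-admissible, then also
\begin{equation}\label{eq:uniform}
\sum_{i=1}^n\int_Km_i^{p_i-2}m_k^s\,v_{x_ix_k}^2\dz\le C .
\end{equation}
Here $C=C(n,\bp,s,M,K,U)$ does not depend on $\eps$.
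\end{lemma}

Lemma \ref{lem:uniform} rests on the following Caccioppoli inequality. Its right hand side stays bounded where the gradient is small, even when $s<0$ or $p_i<2$.

\begin{lemma}\label{lem:cacc}
Let $v$ be a smooth solution of \eqref{eq:reg} in $U$, let $s$ be $k$-admissible, and let $\phi\in C_0^\infty(U)$. Set
\[
\Lambda:=1+\sum_{i=1}^nm_i^{(p_i-2)_+},\qquad\Phi:=|D\phi|^2+|\phi||D^2\phi|+|\phi||\phi_t| .
\]
Then
\[
\sum_{i=1}^n\int_Um_i^{p_i-2}m_k^s\,v_{x_ix_k}^2\phi^2\dz\le C(n,\bp,s)\int_U\big(1+v_{x_k}^2m_k^s\big)\Lambda\,\Phi\dz .
\]
\end{lemma}

\begin{proof}
Let $J_i$ be the $i$th integral on the left. Put
\[
W:=1+v_{x_k}^2m_k^s,\qquad g:=H_s(v_{x_k}),\qquad G(z):=\int_0^zH_s(y)\,dy .
\]
We differentiate \eqref{eq:reg} in $x_k$, multiply by $g\phi^2$ and integrate by parts. As $g\,(v_{x_k})_t=(G(v_{x_k}))_t$, we obtain
\begin{equation}\label{eq:identity}
\sum_{i=1}^n(p_i-1)J_i=\int_UG(v_{x_k})(\phi^2)_t\dz-\sum_{i=1}^nE_i,
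\end{equation}
where
\[
E_i:=\int_U\big(A_i(v_{x_i})\big)_{x_k}\,g\,(\phi^2)_{x_i}\dz .
\]
By \eqref{eq:H}, we have $|g|\le C|v_{x_k}|m_k^s$ and $0\le G(v_{x_k})\le|v_{x_k}||g|\le CW$. It is therefore enough to prove that, for every $\delta>0$ and every $i$,
\begin{equation}\label{eq:error}
|E_i|\le\delta(J_i+J_k)+C_\delta\int_UW\Lambda\Phi\dz .
\end{equation}
Indeed, for small $\delta=\delta(n,\bp)$ the terms $\delta(J_i+J_k)$ are then absorbed in \eqref{eq:identity}.

If $p_i\geq2$, Young's inequality gives
\[
|E_i|\le\delta J_i+C_\delta\int_Um_i^{p_i-2}v_{x_k}^2m_k^s|D\phi|^2\dz,
\]
which implies \eqref{eq:error}.

Now let $p_i<2$. Define
\[
\gamma:=\tfrac12(p_k-2-s)_+,\qquad h:=m_k^\gamma,\qquad F:=\max\big\{-h,\min\{A_i(v_{x_i}),h\}\big\},
\]
and let $S:=\{|A_i(v_{x_i})|>h\}$. The function $F$ is locally Lipschitz. We have $F_{x_k}=(A_i(v_{x_i}))_{x_k}$ a.e.\ outside $S$, and $F_{x_k}=\pm h_{x_k}$ in $S$. Hence, almost everywhere,
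\begin{equation}\label{eq:split}
\big(A_i(v_{x_i})\big)_{x_k}g=(Fg)_{x_k}+\chi_S\big(A_i(v_{x_i})\big)_{x_k}g-\big(Fg_{x_k}+\chi_SF_{x_k}g\big).
\end{equation}
By \eqref{eq:m-prime} and \eqref{eq:H},
\[
|Fg|\le C|v_{x_k}|m_k^{\gamma+s},\qquad|Fg_{x_k}|+|h_{x_k}g|\le Cm_k^{\gamma+s}|v_{x_kx_k}| .
\]
We insert \eqref{eq:split} in $E_i$. In the first term we integrate by parts in $x_k$, and to the other two we apply Young's inequality. The result is
\[
|E_i|\le\delta(J_i+J_k)+C_\delta\int_U(Z_1+Z_2+Z_3)\,\Phi\dz,
\]
where
\[
Z_1:=|v_{x_k}|m_k^{\gamma+s},\qquad Z_2:=\chi_S\,m_i^{p_i-2}v_{x_k}^2m_k^s,\qquad Z_3:=m_k^{2\gamma+s+2-p_k}.
\]
It remains to bound these three functions by $CW\Lambda$. We use \eqref{eq:m} repeatedly.

Note that $Z_3=m_k^{(s+2-p_k)_+}$. If $|v_{x_k}|\le1$, then $Z_1\le m_k^{1+s+\gamma}\le1$ and $Z_3\le1$. If $|v_{x_k}|\geq1$, then $Z_3\le m_k^{s+2}\le W$. In this case also
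\[
Z_1\le v_{x_k}^2m_k^s\,m_k^{(p_k-2)_+}\le W\Lambda,
\]
because $\gamma\le\frac{p_k-1}2\le1+(p_k-2)_+$.

Finally consider $Z_2$ at a point of $S$. If $|v_{x_i}|\geq1$, then $m_i^{p_i-2}\le1$ and $Z_2\le W$. If $|v_{x_i}|\le1$, then \eqref{eq:H} gives $m_k^\gamma<|A_i(v_{x_i})|\le Cm_i^{p_i-1}$, and so
\[
Z_2\le Cv_{x_k}^2\,m_k^{\,s-\gamma\frac{2-p_i}{p_i-1}} .
\]
For $|v_{x_k}|\geq1$ this is at most $CW$. For $|v_{x_k}|\le1$ it is at most $Cm_k^{\omega}$, where $\omega:=s+2-\gamma\frac{2-p_i}{p_i-1}$. If $\gamma=0$, then $\omega>0$. If $\gamma>0$, then
\[
\omega=\frac{p_i(s+2+p_k)-2p_k}{2(p_i-1)}\geq0
\]
by \eqref{eq:admissible} and $p_i\geq p_1$. In both cases $m_k^\omega\le1$. This proves \eqref{eq:error}.
\end{proof}

To control large gradients we interpolate with the bound $|v|\le M$, in the spirit of \cite{BB20}. Taking the integrability exponents proportional to the $p_k$ closes the estimate in one step.

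\begin{proof}[Proof of Lemma \ref{lem:uniform}]
Fix $N\geq4$ and set
\[
\sigma_k:=Np_k-4,\qquad s_k:=(N-1)p_k-2,\qquad P:=1+\sum_{k=1}^nv_{x_k}^4m_k^{\sigma_k}.
\]
Then $\sigma_k=p_k-2+s_k>0$, and $s_k$ is $k$-admissible. By \eqref{eq:m}, we have $m_k\le P^{1/(Np_k)}$, and clearly $v_{x_k}^2m_k^{\sigma_k/2}\le P^{1/2}$. Consequently
\[
v_{x_k}^2m_k^\lambda\le P^{\frac{\lambda+2}{Np_k}}\qquad\text{for every }\lambda\geq\sigma_k/2 .
\]
This applies to $\lambda=s_k$ and to $\lambda=\sigma_k$. With $\vartheta:=1/(Np_n)$, we get
\begin{equation}\label{eq:P}
v_{x_k}^2m_k^{s_k}\le P^{1-\frac1N},\qquad v_{x_k}^2m_k^{\sigma_k}\le P^{1-\vartheta},\qquad\Lambda\le(n+1)P^{\frac1N-\vartheta}.
\end{equation}
In the last inequality we used $(p_i-2)_+/p_i\le1-1/p_n$.

Let $\phi\in C_0^\infty(U)$. Integration by parts and \eqref{eq:m-prime} give
\begin{align*}
\int_Uv_{x_k}^4m_k^{\sigma_k}\phi^2\dz&=-\int_Uv\,\big(v_{x_k}^3m_k^{\sigma_k}\phi^2\big)_{x_k}\dz\\
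&\le M\int_Um_k^{\sigma_k}\Big((3+\sigma_k)v_{x_k}^2|v_{x_kx_k}|\phi^2+2|v_{x_k}|^3|\phi||D\phi|\Big)\dz .
\end{align*}
By Young's inequality,
\[
\int_Uv_{x_k}^4m_k^{\sigma_k}\phi^2\dz\le C\int_Um_k^{\sigma_k}v_{x_kx_k}^2\phi^2\dz+C\int_Uv_{x_k}^2m_k^{\sigma_k}|D\phi|^2\dz .
\]
The first integral on the right is the term $i=k$ in Lemma \ref{lem:cacc} with $s=s_k$. Using that lemma and \eqref{eq:P}, and summing over $k$, we find
\[
\int_UP\phi^2\dz\le\int_U\phi^2\dz+C\int_UP^{1-\vartheta}\Phi\dz .
\]
Take $\phi=\zeta^\ell$, where $\zeta\in C_0^\infty(U)$, $0\le\zeta\le1$, $\zeta=1$ on $K$, and $\ell\geq1/\vartheta$ is an integer. Then $\Phi\le C\zeta^{2\ell-2}\le C(\phi^2)^{1-\vartheta}$, and Young's inequality yields
\[
\int_KP\dz\le C(n,\bp,N,M,K,U).
\]

Here $N$ and $K$ are arbitrary. In view of \eqref{eq:m}, for every $\lambda\geq0$ the functions $m_k^\lambda$ and $v_{x_k}^4m_k^\lambda$ are therefore bounded in $L^1_\loc(U)$, uniformly in $\eps$. For $s>-1$, \eqref{eq:m} and \eqref{eq:H} give
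\[
|H_s(v_{x_k})|\le C\big(1+|v_{x_k}|m_k^{s_+}\big),\qquad v_{x_k}^2m_k^s\le1+v_{x_k}^2m_k^{s_+}.
\]
The first inequality proves \eqref{eq:L4}. By the second, $1+v_{x_k}^2m_k^s$ is uniformly bounded in $L^2_\loc(U)$, as is $\Lambda$. Now \eqref{eq:uniform} follows from Lemma \ref{lem:cacc}.
\end{proof}

Next we check that every solution is reached by the regularization.

\begin{lemma}\label{lem:approx}
Let $u$ be a solution of \eqref{eq:main}, let $Q_{2r}\Subset\Om_T$, and put $M:=\|u\|_{L^\infty(Q_{2r})}$ and $Q:=Q_{3r/2}$. There are $\eps_j\to0$ and smooth solutions $v^j$ of \eqref{eq:reg} in $Q$, with $\eps=\eps_j$, such that $|v^j|\le M$ and $Dv^j\to Du$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
Let $w^j$ and $f^j_i$ be the space-time mollifications of $u$ and of $V_{p_i-1}(u_{x_i})$, with small radii tending to zero. They are smooth near $\overline Q$, and there
\[
|w^j|\le M,\qquad w^j_t=\sum_{i=1}^n(f^j_i)_{x_i}.
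\]
Moreover $w^j_{x_i}\to u_{x_i}$ in $L^{p_i}(Q)$ and $f^j_i\to V_{p_i-1}(u_{x_i})$ in $L^{p_i'}(Q)$. After passing to a subsequence, both limits also hold a.e. Writing $A_i^\eps$ to show the dependence on $\eps$, and $A_i^0:=V_{p_i-1}$, set
\[
e_i^{j,\eps}:=\big|A_i^\eps(w^j_{x_i})-f_i^j\big|\,\big|w^j_{x_i}-(A_i^\eps)^{-1}(f_i^j)\big| .
\]
Composition with $A_i^0$ is a homeomorphism of $L^{p_i}(Q)$ onto $L^{p_i'}(Q)$. Hence $e_i^{j,0}\to0$ in $L^1(Q)$ by H\"older's inequality. For fixed $j$, we have $e_i^{j,\eps}\to e_i^{j,0}$ uniformly in $Q$ as $\eps\to0$, by \eqref{eq:H-limit}. So we can choose $\eps_j\to0$ such that $e_i^j:=e_i^{j,\eps_j}\to0$ in $L^1(Q)$ for all $i$.

Let $v^j$ be the weak solution of \eqref{eq:reg} in $Q$, with $\eps=\eps_j$, which equals $w^j$ on the parabolic boundary. The functions $A_i^{\eps_j}$ are smooth, and their derivatives lie between two positive constants. By the classical theory of uniformly parabolic equations \cite{LSU}, the solution $v^j$ exists in the energy class, is smooth in $Q$, and satisfies $|v^j|\le M$.

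We subtract the equations for $v^j$ and $w^j$ and test with $v^j-w^j$. The time term is nonnegative, and therefore
\[
\sum_{i=1}^n\int_QI_i^j\dz\le0,\qquad\text{where }I_i^j:=\big(A_i^{\eps_j}(v^j_{x_i})-f_i^j\big)\big(v^j_{x_i}-w^j_{x_i}\big).
\]
The product $I_i^j$ is negative only if $v^j_{x_i}$ lies between $w^j_{x_i}$ and $(A_i^{\eps_j})^{-1}(f_i^j)$, and in that case $|I_i^j|\le e_i^j$. It follows that
\[
\sum_{i=1}^n\int_Q|I_i^j|\dz\le2\sum_{i=1}^n\int_Qe_i^j\dz\to0 .
\]
Passing to a subsequence, we have $I_i^j\to0$ a.e. Consider a point at which $I_i^j$, $w^j_{x_i}$ and $f_i^j$ converge to the stated limits. If $v^j_{x_i}\geq u_{x_i}+\delta$ there for some $\delta>0$ and infinitely many $j$, then along these indices
\[
\liminf I_i^j\geq\delta\big(V_{p_i-1}(u_{x_i}+\delta)-V_{p_i-1}(u_{x_i})\big)>0,
\]
a contradiction. The case $v^j_{x_i}\le u_{x_i}-\delta$ is excluded in the same way.
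\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hessian} and \ref{thm:powers}]
The negative statements were reduced to Theorem \ref{thm:example} in Remark \ref{rem:sharp}. For the positive ones, let $v=v^j$ be given by Lemma \ref{lem:approx}. We apply Lemma \ref{lem:uniform} with $U=Q_{3r/2}$ and $K=\overline{Q_r}$.

Suppose that for some $\beta>0$ and some indices $i,k$ we have
\begin{equation}\label{eq:goal}
\int_{Q_r}m_k^{2\beta-2}v_{x_ix_k}^2\dz\le C_1\qquad\text{for all }j .
\end{equation}
Then $(H_{\beta-1}(v_{x_k}))_{x_i}$ is bounded in $L^2(Q_r)$. By Lemma \ref{lem:approx} and \eqref{eq:H-limit}, $H_{\beta-1}(v_{x_k})\to\frac1\beta V_\beta(u_{x_k})$ a.e. By \eqref{eq:L4}, this convergence also holds in $L^2(Q_r)$. Weak compactness and lower semicontinuity now show that $(V_\beta(u_{x_k}))_{x_i}\in L^2(Q_r)$ and
\[
\int_{Q_r}\big|(V_\beta(u_{x_k}))_{x_i}\big|^2\dz\le\beta^2C_1 .
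\]
It remains to verify \eqref{eq:goal} in each case.

\emph{Theorem \ref{thm:hessian}.} The number $s=2-p_k$ is $k$-admissible if and only if $p_k<3$ and $p_k\le2p_1$. Under \eqref{eq:condition} this holds for all $k$. By \eqref{eq:algebraic} with $a_i=m_i^{p_i-2}$, and by \eqref{eq:uniform},
\[
\int_{Q_r}|D^2v|^2\dz\le\sum_{i,k=1}^n\int_{Q_r}m_i^{p_i-2}m_k^{2-p_k}v_{x_ix_k}^2\dz\le C .
\]
This is \eqref{eq:goal} with $\beta=1$, for all $i$ and $k$.

\emph{Theorem \ref{thm:powers}(a).} The hypotheses say that $s=2\beta-p_k$ is $k$-admissible. The term $i=k$ in \eqref{eq:uniform} is \eqref{eq:goal} with $i=k$.

\emph{Theorem \ref{thm:powers}(b).} The hypothesis says that $s=0$ is $k$-admissible for all $k$. Then \eqref{eq:uniform} gives \eqref{eq:goal} with the roles of $i$ and $k$ interchanged and with $\beta=p_i/2$.

\emph{Theorem \ref{thm:powers}(c).} For equal exponents, every $s>-1$ is admissible for every index. Let $\theta_0:=\min\{1,\frac1{p-1}\}$. The hypothesis reads $2\beta>p-\theta_0(p-1)$, so there is $\theta\in(0,\theta_0)$ with $2\beta>p-\theta(p-1)$. Then
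\[
s:=p-2+\frac{2\beta-p}\theta>-1,\qquad\tilde s:=-\frac{\theta(p-2)}{1-\theta}>-1 .
\]
By the inequality between the weighted geometric and arithmetic means,
\[
m_k^{2\beta-2}=\big(m_i^{p-2}m_k^s\big)^\theta\big(m_k^{p-2}m_i^{\tilde s}\big)^{1-\theta}\le m_i^{p-2}m_k^s+m_k^{p-2}m_i^{\tilde s}.
\]
We multiply by $v_{x_ix_k}^2=v_{x_kx_i}^2$ and use \eqref{eq:uniform} twice, once for the index $k$ with the power $s$, and once for the index $i$ with the power $\tilde s$. This gives \eqref{eq:goal} for all $i$ and $k$.
\end{proof}

\section{Construction of the counterexample}

We now prove Theorem \ref{thm:example}. Write $(x,y)=(x_1,x_k)$ and
\[
p=\min\{p_1,2\},\qquad q:=p_k>p,\qquad\alpha:=\frac q{q-p}>1 .
\]
Let $\kappa:=0$ if $p_1\le2$ and $\kappa:=1$ if $p_1>2$, and put $\psi(z):=V_{p_1-1}(\kappa+z)$. A Lipschitz function $u=\kappa x+w(x,y)$ is a stationary solution of \eqref{eq:main} if and only if
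\begin{equation}\label{eq:planar}
\mathcal Lw:=\big(\psi(w_x)\big)_x+\big(V_{q-1}(w_y)\big)_y=0
\end{equation}
in the weak sense. It is known that anisotropic diffusion can confine solutions in some directions, see Antontsev and Shmarev \cite{AnS}. We need such solutions in arbitrarily thin strips, with a sharp lower bound for their height.

\begin{lemma}\label{lem:bump}
There are constants $a,L>0$ such that, for every $0<\lambda\le1$, equation \eqref{eq:planar} has an $L$-Lipschitz weak solution $w_\lambda$ in $(-1,1)\times\R$ with
\[
w_\lambda(x,y)=0\ \text{ for }|y|\geq\lambda,\qquad w_\lambda(x,0)\geq\tfrac12a\lambda^\alpha\ \text{ for }|x|<1 .
\]
\end{lemma}

\begin{proof}
We first build barriers. Let $X(x):=1-|x|^{p'}$. If $\kappa=0$, then $\psi(\tau X'(x))=-V_{p-1}(p'\tau)\,x$ for all $\tau\in\R$. If $\kappa=1$, then $p=2$ and $\psi(\tau X'(x))=(1-2\tau x)^{p_1-1}$ for $|x|\le1$ and $|\tau|\le\frac14$. In both cases there is $c_0=c_0(p_1)>0$ such that
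\begin{equation}\label{eq:X}
\pm\big(\psi(\pm\tau X')\big)_x\le-c_0\tau^{p-1}\qquad\text{for }|x|<1,\ 0\le\tau\le\tfrac14 .
\end{equation}
Let $Y(y):=(1-|y|^{q'})_+^\alpha$. Since $(\alpha-1)(q-1)=\alpha(p-1)+1$, we have
\[
V_{q-1}(Y'(y))=-(\alpha q')^{q-1}\,y\,(1-|y|^{q'})_+^{\alpha(p-1)+1}.
\]
This is a $C^1$ function, and the absolute value of its derivative is at most $C_0Y^{p-1}$, with $C_0=C_0(p,q)$. By the same identity for $\alpha$, the function $Y_\lambda(y):=a\lambda^\alpha Y(y/\lambda)$ satisfies
\begin{equation}\label{eq:Y}
\big|\big(V_{q-1}(Y_\lambda')\big)'\big|\le C_0a^{q-p}\,Y_\lambda^{p-1}.
\end{equation}
Fix $0<a\le\frac12$ so small that $2^{q-1}C_0a^{q-p}\le2^{1-p}c_0$. On the rectangle $R:=(-1,1)\times(-2,2)$ define
\[
b_\pm(x,y):=\big(1\pm\tfrac12X(x)\big)Y_\lambda(y).
\]
By \eqref{eq:X} with $\tau=\frac12Y_\lambda(y)$, and by \eqref{eq:Y},
\[
\pm\mathcal Lb_\pm\le\big(-2^{1-p}c_0+2^{q-1}C_0a^{q-p}\big)Y_\lambda^{p-1}\le0 .
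\]
Moreover $b_+=b_-=Y_\lambda$ on $\partial R$. As $\alpha>1$, both barriers are $L$-Lipschitz with $L$ independent of $\lambda$.

Let $\mathcal W:=\{\varphi\in W^{1,p_1}_0(R):\varphi_y\in L^q(R)\}$. By the direct method, the functional
\[
\int_R\Big(\frac{|\kappa+w_x|^{p_1}}{p_1}+\frac{|w_y|^q}q\Big)\,dxdy
\]
has a minimizer $w$ in $Y_\lambda+\mathcal W$. It satisfies the weak form of \eqref{eq:planar} for all test functions in $\mathcal W$. We test with $(w-b_+)_+$ and with $(b_--w)_+$. Since $\psi$ and $V_{q-1}$ are strictly increasing, we obtain
\begin{equation}\label{eq:between}
b_-\le w\le b_+\qquad\text{in }R .
\end{equation}

The Lipschitz bound follows from the classical comparison with translates. Let $\xi\in\R^2$ and $R_\xi:=R\cap(R-\xi)$. By \eqref{eq:between},
\[
w(z+\xi)-w(z)\le b_+(z+\xi)-b_-(z)\qquad\text{for a.e. }z\in R_\xi .
\]
If $z\in\partial R_\xi$, then $z$ or $z+\xi$ lies on $\partial R$, where $b_+=b_-$. So the right hand side is at most $L|\xi|$ on $\partial R_\xi$. Thus $(w(\cdot+\xi)-w-L|\xi|)_+$ has zero trace on $\partial R_\xi$, and it is an admissible test function for both $w$ and $w(\cdot+\xi)$. By strict monotonicity it vanishes. Hence $w$ is $L$-Lipschitz.

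By \eqref{eq:between}, $w=0$ for $\lambda\le|y|<2$, and $w(x,0)\geq\frac12a\lambda^\alpha$. The extension of $w$ by zero is the desired solution $w_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
For $j\geq3$ let $\lambda_j:=1/(j\log^2j)$. Then
\begin{equation}\label{eq:series}
\sum_j\lambda_j<\infty,\qquad\text{but}\qquad\sum_j\lambda_j^\theta=\infty\quad\text{for every }\theta<1 .
\end{equation}
Put $y_j:=\lambda_j+2\sum_{l>j}\lambda_l$. The intervals $I_j:=(y_j-\lambda_j,y_j+\lambda_j)$ are pairwise disjoint and accumulate at $0$. Define
\[
w(x,y):=\sum_{j\geq3}w_{\lambda_j}(x,y-y_j).
\]
The $j$th summand vanishes outside $(-1,1)\times I_j$, so $w$ is $L$-Lipschitz. For the same reason, the vector field $(\psi(w_x)-\psi(0),V_{q-1}(w_y))$ is a.e.\ the sum of the corresponding fields of the summands. Each of these is divergence free, and the partial sums are uniformly bounded. By dominated convergence, $w$ solves \eqref{eq:planar}. Thus $u=\kappa x+w$ is a Lipschitz stationary solution of \eqref{eq:main}, and $u_y=w_y$.

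Fix $x\in(-1,1)$. The function $w(x,\cdot)$ vanishes at the endpoints of $I_j$ and is at least $\frac12a\lambda_j^\alpha$ at the midpoint. Set $\mu_j:=\frac12a\lambda_j^{\alpha-1}$. Then $u_y(x,\cdot)\geq\mu_j$ on a subset of $I_j$ of positive measure, and $u_y(x,\cdot)\le-\mu_j$ on another such subset.

Suppose that $(V_\beta(u_y))_y\in L^2((-\rho,\rho)^2)$ for some $\rho\in(0,1)$. Then $V_\beta(u_y(x,\cdot))\in W^{1,2}(-\rho,\rho)$ for a.e.\ $x\in(-\rho,\rho)$. For such $x$ and all large $j$, the Cauchy--Schwarz inequality gives
\[
\int_{I_j}\big|(V_\beta(u_y))_y\big|^2dy\geq\frac{(2\mu_j^\beta)^2}{2\lambda_j}=c\,\lambda_j^{2\beta(\alpha-1)-1},
\]
with $c>0$ independent of $j$. The sum over these $j$ is finite. By \eqref{eq:series}, this forces $2\beta(\alpha-1)-1\geq1$, that is, $\beta\geq\frac1{\alpha-1}=\frac qp-1$. This proves (i).

Suppose finally that $u_{yy}$ is a finite measure in $(-\rho,\rho)^2$. Then $u_y(x,\cdot)\in BV(-\rho,\rho)$ for a.e.\ $x\in(-\rho,\rho)$. Its variation on $I_j$ is at least $2\mu_j$, so $\sum_j\lambda_j^{\alpha-1}<\infty$. By \eqref{eq:series}, this forces $\alpha\geq2$, that is, $q\le2p$. This proves (ii).
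\end{proof}

\end{document}
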